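# Maximal surface group representations via Brouwer's theorem and a first variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Burger–Iozzi–Wienhard structure theorem for maximal representations of closed surface groups, in the full form stated in Wienhard's thesis. The proof is uniform for all Hermitian targets. We label the vertices of a triangulation by Brouwer fixed points in the closed bounded domain and count triangles. The invariant tube type subdomain is the zero set of a Killing field, obtained by differentiating the area of a maximal triangle. No bounded cohomology, ergodic theory, boundary maps or Higgs bundles are used.

## 1. Introduction

Let $\mathbf G$ be a connected semisimple algebraic group over $\mathbb R$, and let $G=\mathbf G(\mathbb R)^\circ$. Assume that the symmetric space $X$ of $G$ is Hermitian, of rank $r\ge1$. Let $\omega$ be its Kähler form, normalised so that each irreducible factor has minimal holomorphic sectional curvature $-1$.

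Let $\Sigma$ be a closed oriented surface of genus at least $2$, with Euler characteristic $\chi$ and fundamental group $\Gamma$. The *Toledo invariant* of a homomorphism $\rho:\Gamma\to G$ is
$$\operatorname{Tol}(\rho)=\int_\Sigma f^*\omega ,$$
where $f:\widetilde\Sigma\to X$ is any piecewise smooth equivariant map. We call $\rho$ *maximal* if $\operatorname{Tol}(\rho)=2\pi r|\chi|$. The opposite sign reduces to this case by reversing the orientation. The restriction of a maximal representation to a finite index subgroup is maximal, since $\operatorname{Tol}$ and $\chi$ are both multiplied by the index.

An inclusion $Y\subset T$ of totally geodesic subspaces of $X$, with $T$ complex, is *tight* if the $\omega$-areas of geodesic triangles have the same supremum in $Y$ as in $T$.

**Theorem** (Burger–Iozzi–Wienhard; the main theorem of [W, Chapter 8]). *Let $\rho:\Gamma\to G$ be maximal. Then:*

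1. *$\rho(\Gamma)$ stabilises a maximal Hermitian symmetric subspace of tube type $T\subset X$.*
2. *The Zariski closure $\mathbf L$ of $\rho(\Gamma)$ is reductive.*
3. *The symmetric subspace $Y$ associated to $\mathbf L$ is Hermitian of tube type. It lies in $T$, and the inclusion $Y\subset T$ is tight.*
4. *$\Gamma$ acts on $Y$ properly discontinuously and freely.*
5. *$Y$ lies in an invariant Hermitian symmetric subspace of tube type on which $\Gamma$ acts properly discontinuously and freely.*

### Previous proofs

Special cases are due to Goldman [Go], Toledo [To], Hernández [He] and Bradlow–García-Prada–Gothen [BGG]. The general theorem was announced in [BIW1] and proved in [W] and [BIW2]. The latter also treats surfaces with boundary. These proofs use continuous bounded cohomology, measurable boundary maps, an integral formula, the algebraic geometry of triples in the Shilov boundary, and the structure theory of tight homomorphisms.

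Parts of the theorem have since been reproved.

- Calegari [Ca] gave a short proof of discreteness for certain targets, using stable commutator length.
- Ben Simon–Burger–Hartnick–Iozzi–Wienhard [BBHIW] gave a simpler proof of discreteness and faithfulness in general, using bounded cohomology and quasimorphisms.
- Biquard–García-Prada–Rubio [BGR] obtained (1) for reductive representations, using nonabelian Hodge theory.
- Anan'in [An] gave an elementary proof of Toledo's theorem for $\mathrm{PU}(2,1)$.

I know of no earlier elementary proof of the whole theorem.

### What is new

The contribution is the proof, which rests on two observations.

**The area cocycle extends invariantly to all triples in the closed bounded domain** (Lemma 1). This follows by examining the roots of a polynomial in one variable. The closed domain is convex, so Brouwer's theorem provides fixed points in it, and finitely many of these replace the boundary map.

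**The three sides of a triangle of maximal area determine the same Killing field** (Lemma 2). This is just the vanishing of a derivative at a maximum. The field propagates across a triangulation, and its zero set is $T$. This replaces the classification of maximal triples and the study of the Shilov boundary.

Several ingredients are borrowed, and are reproved in the form needed. The area formula and its bound are due to Domic–Toledo [DT] and Clerc–Ørsted [CØ]. Clerc [Cl] extended the cocycle to all triples in the Shilov boundary. The Toledo invariant is computed from ideal triangles or fixed points in [To, An, St, AGRW, KPW]. Making a curve simple in a finite cover is due to Scott [Sc], and is used in this context in [Ca]. The final "discrete or dense" step follows [W, Ca].

## 2. Standard facts

Let $\mathfrak g$ be the Lie algebra of Killing fields of $X$, identified with the sum of the noncompact simple ideals of $\operatorname{Lie}G$. We use the following textbook description of $X$; see [FKKLR, Parts III and V], [KW] and [Lo]. For reducible $X$, take products.

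**(F1) Harish-Chandra realisation.** $X$ is a bounded convex domain $D\ni0$ in a complex vector space $V$. Each $g\in G$ extends holomorphically to a neighbourhood of $\overline D$. The stabiliser $K$ of $0$ acts linearly. If $\mathfrak g=\mathfrak k\oplus\mathfrak p$ is the Cartan decomposition at $0$, the rotations $z\mapsto e^{i\theta}z$ are generated by a central element $Z$ of $\mathfrak k$.

**(F2) Polydisc theorem.** A linear subspace $\mathbb C^r\subset V$ meets $D$ in the unit polydisc $\mathbb D^r$, which is a totally geodesic product of discs of curvature $-1$. There are commuting subalgebras $\mathfrak s_1,\dots,\mathfrak s_r\cong\mathfrak{su}(1,1)$ of $\mathfrak g$, stable under the Cartan involution, which act on $\mathbb D^r$ coordinatewise. Each lies in a simple ideal, and those in the same ideal are conjugate. Every $z\in D$ is $K$-equivalent to a point $(s_1,\dots,s_r)$ with $0\le s_j<1$. The $s_j$ are the *singular values* of $z$.

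**(F3) Generic norm.** There is a polynomial $h(z,w)=\overline{h(w,z)}$, holomorphic in $z$ and antiholomorphic in $w$, such that
$$h(z,z)=\prod_j(1-s_j^2),\qquad \omega=-2i\,\partial\bar\partial\log h(z,z),\qquad h(gz,gw)=J_g(z)\,h(z,w)\,\overline{J_g(w)} .$$
Here $J_g$ is holomorphic and nowhere zero near $\overline D$.

**(F4) The tube type subdomain.** Let $Z_j\in\mathfrak s_j$ generate the rotation of the $j$-th disc. Then
$$N=Z-Z_1-\dots-Z_r$$
commutes with every $\mathfrak s_j$. Its zero set in $D$ is a maximal subdomain of tube type, namely the intersection of $D$ with the top Peirce space of $(1,\dots,1)$. In particular, if $N=0$ then $X$ is of tube type.

For example, if $G=\mathrm{SU}(p,q)$ with $p\le q$, then $D$ consists of the $p\times q$ matrices of operator norm less than $1$. Here $h(z,w)=\det(1-zw^*)$, and $N$ rotates the last $q-p$ columns.

We also use Brouwer's and Cartan's fixed point theorems, residual finiteness of surface groups, and two general facts about an algebraic $\mathbb R$-subgroup $\mathbf L\subset\mathbf G$. Put $L=\mathbf L(\mathbb R)\cap G$ and $\mathfrak l=\operatorname{Lie}L$.

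**(F5)** [BT] If $\mathbf L$ is not reductive, it lies in a proper parabolic $\mathbb R$-subgroup. Hence $L$ fixes a point of the visual boundary of $X$.

**(F6)** [Mo] If $\mathbf L$ is reductive, then after conjugation $L$ is stable under the Cartan involution at $0$. The orbit $Y=L\cdot0=\exp(\mathfrak l\cap\mathfrak p)\cdot0$ is then totally geodesic. This is the symmetric subspace associated to $\mathbf L$.

Finally, *polarisation* is the principle that a function on $D\times D$ (or $\mathbb D^r\times\mathbb D^r$), holomorphic in the first variable and antiholomorphic in the second, is determined by its values on the diagonal.

## 3. Areas of triangles in the closed domain

By (F3) and rotation invariance, $h=\sum_{k=0}^r(-1)^kh_k$, where $h_k$ has bidegree $(k,k)$ and $h_k(z,z)$ is the $k$-th elementary symmetric function of the $s_j^2$. In particular $h_0=1$, and $\langle z,w\rangle:=h_1(z,w)$ is a Hermitian inner product with $\langle z,z\rangle=\sum s_j^2$.

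Since $h(z,0)=1$ and $G$ is transitive, $h$ has no zeros on $D\times D$. Also $h(az,bw)=h(a\bar b z,w)$ for $a,b\in\mathbb C$. So for $z,w\in\overline D$ the polynomial $t\mapsto h(tz,w)$ has no zeros in $|t|<1$, and
$$h(tz,w)=\prod_{j=1}^r(1-t\lambda_j),\qquad |\lambda_j|\le1 .$$
The unordered tuple $(\lambda_j)$ depends continuously on $(z,w)$, and $\sum\lambda_j=\langle z,w\rangle$. If $z,w\in D$, then all $|\lambda_j|<1$. If $z=w$, then $\lambda_j=s_j^2$.

Let $\nu(z,w)$ be the number of $\lambda_j$ equal to $1$. Call $z,w$ *transverse* if $\nu(z,w)=0$, that is, if $h(z,w)\ne0$. This condition is $G$-invariant. Define
$$\alpha(z,w)=2\sum_j\operatorname{Arg}(1-\lambda_j),\qquad \beta(x,y,z)=\alpha(x,y)+\alpha(y,z)+\alpha(z,x),$$
where $\operatorname{Arg}$ takes values in $(-\pi/2,\pi/2)$ and $\operatorname{Arg}0=0$. Exchanging $z$ and $w$ conjugates the $\lambda_j$. Hence $\alpha$ is antisymmetric and $\beta$ is alternating. On transverse pairs, $\alpha$ is a continuous branch of $2\arg h$.

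A triple in $\overline D$ is *maximal* if $\beta=\pi r$ on it.

**Lemma 1.**

(a) *$\beta$ is $G$-invariant on all of $\overline D^3$.*

(b) *$|\beta|<\pi r$ on $D^3$, and $|\beta|\le\pi r$ on $\overline D^3$.*

(c) *The points of a maximal triple are pairwise transverse.*

(d) *For $x,y,z\in D$, $\beta(x,y,z)$ is the $\omega$-area of the geodesic triangle $xyz$.*

*Proof.* For $z\in\overline D$, $a\in\mathbb R$ and small $\varepsilon>0$, put $z^a_\varepsilon=(1-\varepsilon^2)e^{ia\varepsilon}z\in D$. Replacing $(z,w)$ by $(z^a_\varepsilon,w^b_\varepsilon)$ multiplies each $\lambda_j$ by $u=(1-\varepsilon^2)^2e^{i(a-b)\varepsilon}$. We have $1-u=i(b-a)\varepsilon+O(\varepsilon^2)$, and $1-u>0$ if $a=b$. Therefore, with $\operatorname{sign}0=0$,
$$\lim_{\varepsilon\to0}\alpha(z^a_\varepsilon,w^b_\varepsilon)=\alpha(z,w)+\operatorname{sign}(b-a)\,\pi\,\nu(z,w).\tag{3.1}$$

(a) Let $(z',w')\in D\times D$ tend to $(z,w)$. In $\alpha(z',w')$, the terms with $\lambda_j\not\to1$ converge, and the remaining $\nu(z,w)$ terms each lie in $(-\pi,\pi)$. Together with (3.1), this shows that the upper and lower limits are $\alpha(z,w)\pm\pi\nu(z,w)$. Thus
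$$\alpha(z,w)=\tfrac12\big(\limsup\alpha(z',w')+\liminf\alpha(z',w')\big).\tag{3.2}$$
Fix $g\in G$, and let $\vartheta$ be a continuous branch of $2\arg J_g$ on $\overline D$. On $D\times D$ we have
$$\alpha(gz,gw)=\alpha(z,w)+\vartheta(z)-\vartheta(w),$$
because both sides are continuous branches of $2\arg h(gz,gw)$ that vanish on the diagonal. Since $g$ is a homeomorphism of $\overline D$, (3.2) extends this identity to $\overline D\times\overline D$. The $\vartheta$ terms cancel in $\beta$.

(b) On $D^3$, move $x$ to $0$. Then $|\beta|=|\alpha(y,z)|<\pi r$. The bound on $\overline D^3$ follows from (3.1) with $a=b=0$.

(c) Let $(x,y,z)$ be maximal. Applying (b) and (3.1) to $(x^0_\varepsilon,y^1_\varepsilon,z^2_\varepsilon)$ gives
$$\nu(x,y)+\nu(y,z)-\nu(z,x)\le0 .$$
The three cyclic versions of this inequality add up to $\nu(x,y)+\nu(y,z)+\nu(z,x)\le0$.

(d) The form $\eta=-2\operatorname{Im}\partial\log h(z,z)$ is a $K$-invariant primitive of $\omega$. On $\mathbb D^r$ it equals $\sum2\operatorname{Im}(\bar z_j\,dz_j)/(1-|z_j|^2)$. By (F2), it therefore vanishes along geodesics through $0$. By (F3), the function
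$$\delta(z,w)=\frac{h(z,z)\,h(w,w)}{|h(z,w)|^2}\tag{3.3}$$
is $G$-invariant on $D\times D$. Hence the form $-2\operatorname{Im}\partial_z\log\delta(z,w)=\eta+d_z\alpha(z,w)$ vanishes along geodesics through $w$. So the integral of $\eta$ along the geodesic from $w$ to $z$ is $\alpha(w,z)$. Now apply Stokes' theorem. ∎

## 4. The Killing field of a maximal triple

**Lemma 2.** *There is a symmetric $G$-equivariant map $m$ from transverse pairs in $\overline D$ to $\mathfrak g$ such that, for every maximal triple $(x,y,z)$:*

(a) *$m(x,y)=m(y,z)=m(z,x)$;*

(b) *if this Killing field vanishes at some point of $D$, then it is conjugate to $N$ under $G$.*

*Proof.* **Construction.** We polarise the moment map $\mu:D\to\mathfrak g$, defined by $\mu(g0)=\operatorname{Ad}(g)Z$.

Rescale the Killing form on each simple ideal to obtain an invariant form $B$ with $B(Z_j,Z_j)=1$ for all $j$. Since $Z-Z_j$ commutes with $\mathfrak s_j=[\mathfrak s_j,\mathfrak s_j]$, we also have $B(Z_j,Z)=1$.

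For $x\in\mathbb D^r$, a computation in each $\mathfrak{su}(1,1)$ gives
$$\mu(x)=N+\sum_j\frac{(1+x_j\bar x_j)Z_j+x_jW_j+\bar x_j\overline W_j}{1-x_j\bar x_j},\tag{4.1}$$
with fixed $W_j\in\mathfrak p_{\mathbb C}$. Explicitly, conjugate $Z_j=\operatorname{diag}(i/2,-i/2)$ by $\left(\begin{smallmatrix}1&x_j\\ \bar x_j&1\end{smallmatrix}\right)$. Conjugates and real parts in $\mathfrak g_{\mathbb C}$ are taken with respect to $\mathfrak g$.

For transverse $x,y$, put
$$q(x,y)=2\sum_j\frac{\lambda_j}{1-\lambda_j}=-2\,\frac{\partial_t|_{t=1}\,h(tx,y)}{h(x,y)} .$$
By (4.1), $B(\mu(x),Z)=B(Z,Z)+q(x,x)$ on $\mathbb D^r$. By $K$-invariance, this holds on all of $D$.

The linear forms $\xi\mapsto B(\operatorname{Ad}(g)\xi,Z)$, for $g\in G$, span $\mathfrak g^*$. Indeed, their common kernel is an ideal orthogonal to $Z$, and every simple ideal contains some $Z_j$. Choose finitely many $g$ giving a basis. For transverse $x,y$, define $\mu(x,y)\in\mathfrak g_{\mathbb C}$ by requiring, for these $g$, that
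$$B(\operatorname{Ad}(g)\mu(x,y),Z)=B(Z,Z)+q(gx,gy).\tag{4.2}$$
This map is continuous. On $D\times D$ it is holomorphic in $x$ and antiholomorphic in $y$, and $\mu(x,x)=\mu(x)$. So (4.2) holds on the diagonal of $D\times D$ for every $g\in G$. By polarisation and continuity, it holds for all $g$ and all transverse pairs.

Set $m=\operatorname{Re}\mu$. The real parts of the equations (4.2) determine $m$. They show that $m$ is equivariant, and also symmetric because $q(y,x)=\overline{q(x,y)}$. Polarising (4.1) gives, for real $w\in\mathbb D^r$,
$$m(w,-w)=N+\sum_j\frac{1-w_j^2}{1+w_j^2}\,Z_j .\tag{4.3}$$

**Proof of (a).** By Lemma 1(b,c), the function $\theta\mapsto\beta(e^{i\theta}x,y,z)$ is smooth near $0$ and has a maximum there. Its derivative at $0$ is $\operatorname{Re}q(x,z)-\operatorname{Re}q(x,y)$, so this number vanishes. The same applies to the maximal triple $(gx,gy,gz)$ for every $g\in G$. By (4.2), $m(x,y)=m(x,z)$. Now permute cyclically.

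**Proof of (b).** We may assume that the zero is $0$, so that $m(x,y)\in\mathfrak k$.

Let $t\uparrow1$, and move $(tx,ty,tz)$ by an element of $G$ to a triple $(0,y_t,z_t)$. By (3.1),
$$\alpha(y_t,z_t)=\beta(tx,ty,tz)\to\pi r .$$
So for the pair $(y_t,z_t)$, each $\operatorname{Arg}(1-\lambda_j)$ tends to $\pi/2$. As $|\lambda_j|<1$, this forces $\lambda_j\to1$, and hence $\langle y_t,z_t\rangle\to r$. Since $\langle z_t,z_t\rangle<r$, the Cauchy–Schwarz inequality shows that all singular values of $y_t$ tend to $1$.

Use $K$ to move $y_t$ into the polydisc, and then centre the pair $(0,y_t)$ in each disc. This shows that $(tx,ty)$ is $G$-equivalent to a pair $(w_t,-w_t)$, with $w_t$ real and $w_t\to(1,\dots,1)$. By (4.3), $m(w_t,-w_t)\to N$ inside $\mathfrak k$. Since $G=\exp(\mathfrak p)K$ and $K$ is compact, along a subsequence we have
$$m(tx,ty)=e^{\operatorname{ad}\xi_t}n_t,\qquad \xi_t\in\mathfrak p,\quad n_t\in\mathfrak k,\quad n_t\to n\in\operatorname{Ad}(K)N .$$
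The left side tends to $m(x,y)\in\mathfrak k$. Taking components in $\mathfrak k\oplus\mathfrak p$ gives
$$\cosh(\operatorname{ad}\xi_t)\,n_t\to m(x,y),\qquad \sinh(\operatorname{ad}\xi_t)\,n_t\to0 .$$
The operator $\operatorname{ad}\xi_t$ is symmetric for the Cartan inner product, and $|\cosh a-1|\le|\sinh a|$ for real $a$. Therefore $\cosh(\operatorname{ad}\xi_t)n_t-n_t\to0$, and $m(x,y)=n$. ∎

## 5. Counting triangles

Triangulations of $\Sigma$ may have loops and multiple edges. A *labelling* is a $\rho$-equivariant map $\varphi$ from the vertices of the lifted triangulation of $\widetilde\Sigma$ to $\overline D$. By Lemma 1(a), each positively oriented triangle $\tau$ of $\Sigma$ then has a well-defined area $\beta(\varphi(\tau))$.

A *pinching* is a set $S$ of edges consisting of one loop at each vertex. A labelling is *adapted* to $S$ if the two ends of every lift of an edge of $S$ have the same label.

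Adapted labellings exist. Choose one lift of each vertex, and let $\gamma\in\Gamma$ be the element determined there by its loop. Label this lift by a fixed point of $\rho(\gamma)$ in $\overline D$, which exists by Brouwer's theorem. Then extend equivariantly.

Every essential simple closed curve is an edge of a one-vertex triangulation, and so gives a pinching. To see this, cut along the curve and triangulate the pieces without adding vertices.

**Lemma 3.** *Every $\rho:\Gamma\to G$ satisfies $|\operatorname{Tol}(\rho)|\le2\pi r|\chi|$. Given a pinching $S$, exactly $2|\chi|$ triangles have no side in $S$, and the others have exactly one. If $\rho$ is maximal, every adapted labelling assigns maximal triples to these $2|\chi|$ triangles.*

*Proof.* We first show that every labelling satisfies
$$\operatorname{Tol}(\rho)=\sum_\tau\beta(\varphi(\tau)).\tag{5.1}$$
For a labelling with values in $D$, extend it to an equivariant map sending edges to geodesics, and apply Lemma 1(d). To compare two labellings $\varphi,\psi$, assign to each oriented edge $(u,v)$ the number
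$$\alpha(\varphi u,\varphi v)+\alpha(\varphi v,\psi v)+\alpha(\psi v,\psi u)+\alpha(\psi u,\varphi u).$$
This is antisymmetric in $(u,v)$. It equals $\beta(\varphi u,\varphi v,\psi v)+\beta(\varphi u,\psi v,\psi u)$, so it is $\Gamma$-invariant. Its sum around a triangle $\tau$ is $\beta(\varphi(\tau))-\beta(\psi(\tau))$. On summing over the triangles of $\Sigma$, the edges cancel in pairs. This proves (5.1).

A triangulation with $n$ vertices has $2|\chi|+2n$ triangles. No triangle has two sides in $S$. Indeed, two such sides would share a corner, and so be the same loop. On an oriented surface, gluing two sides of one triangle makes their common corner a vertex of valence one, which cannot carry a loop.

So exactly $2n$ triangles have a side in $S$. For an adapted labelling, each of them has two equal labels and contributes $0$ to (5.1). Each of the remaining $2|\chi|$ terms has absolute value at most $\pi r$. This gives the inequality and its equality case. ∎

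For the rest of this section, $\rho$ is maximal. We apply Lemma 3 three times.

**Proposition 4.** *If $\gamma\ne1$, then $\rho(\gamma)$ has no fixed point in $X$.*

*Proof.* Suppose that it has one. Give $\Sigma$ a hyperbolic metric, and let $A$ be the axis of $\gamma$. The cyclic stabiliser of $A$ has a finite orbit in $X$, and hence a fixed point. So we may assume that $\gamma$ generates this stabiliser.

The elements $u\in\Gamma$ for which $uA$ crosses $A$ form finitely many double cosets $\langle\gamma\rangle u_i\langle\gamma\rangle$, corresponding to the self-intersections of the closed geodesic. No $u_i$ commutes with $\gamma$. By residual finiteness, some normal subgroup $\Gamma'$ of finite index contains none of the commutators $[u_i,\gamma]$. Then $\Gamma'$ misses all these double cosets. So $A$ projects to a simple closed curve in the corresponding cover.

Take a one-vertex triangulation of this cover, with that curve as pinching. Its holonomy is a power of $\rho(\gamma)$, so there is an adapted labelling with values in $D$. By Lemma 1(b), no triangle is maximal. This contradicts Lemma 3 for $\rho|_{\Gamma'}$. ∎

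**Proposition 5.** *Let $(o_n)$ be a sequence in $X$ such that $d(o_n,\rho(\gamma)o_n)$ is bounded for each $\gamma\in\Gamma$. Then $(o_n)$ is bounded. Consequently, $\rho(\Gamma)$ fixes no point of the visual boundary, and its centraliser in $G$ is compact.*

*Proof.* Otherwise we may assume that $o_n$ converges to a point of $\partial D$. Let $F\subset\partial D$ be the set of limits of those convergent sequences $(z_n)$ in $D$ for which $d(z_n,o_n)$ is bounded. It is nonempty and $\rho(\Gamma)$-invariant.

Let $z_n\to z$ and $w_n\to w$ be two such sequences. The invariant $\delta(z_n,w_n)$ of (3.3) stays away from $0$, because $d(z_n,w_n)$ is bounded. But $h(z_n,z_n)\to0$. Hence $h(z,w)=0$. By continuity, no two points of $\overline F$ are transverse.

Next, the sets $g(sD)$ are convex for $g\in G$ and $0<s<1$. Indeed, for $u,v\in D$ and $c\in[0,1]$, the holomorphic map
$$f(\zeta)=g^{-1}\big(c\,g(\zeta u)+(1-c)\,g(\zeta v)\big)$$
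sends $\overline{\mathbb D}$ into $D$ and $0$ to $0$. The Schwarz lemma, for the norm with unit ball $D$, gives $f(s)\in sD$, as required.

Write $o_n=g_n0$. A sequence $(z_n)$ stays at bounded distance from $(o_n)$ exactly when $z_n\in g_n(sD)$ for some fixed $s<1$. It follows that $F$ is convex.

Brouwer's theorem in $\overline F$ now gives an adapted labelling with values in $\overline F$. By Lemma 1(c), no triangle is maximal. This contradicts Lemma 3.

For the consequences, note that displacements are bounded along a ray to a fixed point at infinity, and are constant along an orbit of the centraliser. ∎

**Proposition 6.** *$\operatorname{Ad}\rho(\Gamma)$ fixes an element $M\in\operatorname{Ad}(G)N$.*

*Proof.* Let $E\to\Sigma$ be the flat bundle with fibre $\mathfrak g$ and holonomy $\operatorname{Ad}\rho$. Consider a pinching $S$ with $\Sigma\setminus S$ connected, and an adapted labelling. Call an edge *free* if it is not in $S$.

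- In a triangle with three free sides, each side has transverse labels, and $m$ takes the same value on all three. This follows from Lemmas 3, 1(c) and 2(a).
- In any other triangle, the two free sides carry the same unordered pair of labels.

Triangles of the first kind exist, and any two triangles are joined by a chain crossing only free edges. Hence all free edges have transverse labels. Assign to each lifted triangle the common value of $m$ on its free sides. These values agree across free edges, so they define a parallel section of $E$ over $\Sigma\setminus S$.

To extend across $S$, we compare three pinchings. On two disjoint handles, choose simple closed curves $a_i,b_i$ crossing once, at $v_i$, for $i=1,2$. The complement $U$ of the four curves is connected. Complete the curves to a triangulation whose only vertices are $v_1,v_2$. Choose a fixed point in $\overline D$ for the holonomy of each of the four loops. The pinchings
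$$\{a_1,a_2\},\qquad\{b_1,a_2\},\qquad\{b_1,b_2\}$$
have connected complements, and so give parallel sections $M_1,M_2,M_3$.

The first two labellings agree over $v_2$, so $M_1=M_2$ along the open edge $b_2$. The last two agree over $v_1$, so $M_2=M_3$ along the open edge $a_1$. Being parallel, all three sections agree on $U$.

Thus $M_1$ and $M_3$ glue to a parallel section over $\Sigma\setminus\{v_1,v_2\}$. The preimage of this set in $\widetilde\Sigma$ is connected. So the section is a single vector $M\in\mathfrak g$, fixed by $\operatorname{Ad}\rho(\Gamma)$.

The group $\exp(\mathbb RM)$ lies in the centraliser of $\rho(\Gamma)$, which is compact by Proposition 5. Hence $M$ vanishes at a point of $X$. By construction, $M$ is the Killing field of a maximal triple, so Lemma 2(b) applies. ∎

## 6. Proof of the theorem

**(1)** Let $T$ be the zero set of the Killing field $M$ of Proposition 6. It is $\rho(\Gamma)$-invariant. By (F4), it is a maximal subdomain of tube type.

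**(2)** This follows from Proposition 5 and (F5).

**(3)** Conjugate as in (F6), so that $Y=L\cdot0$. The subgroup $\Gamma'=\rho^{-1}(L^\circ)$ has finite index in $\Gamma$. So $\rho|_{\Gamma'}$ is maximal, and the Zariski closure of its image contains $L^\circ$. Let $\chi'$ be the Euler characteristic of the corresponding cover.

The centraliser of $\mathfrak l$ in $\operatorname{Lie}G$ is stable under the Cartan involution. By Proposition 5 for $\rho|_{\Gamma'}$, it meets $\mathfrak p$ trivially, so it lies in $\operatorname{Lie}K$. By Zariski density $L$ fixes $M$, so $M$ belongs to this centraliser. Therefore $0\in T$ and $Y\subset T$.

The centre of $\mathfrak l$ also belongs to this centraliser, so $Y$ has no Euclidean factor. Write $Y=Y_1\times\dots\times Y_k$, according to the noncompact simple ideals $\mathfrak l_i$ of $\mathfrak l$. Let
$$\rho_i:\Gamma'\to H_i=\operatorname{Aut}(\mathfrak l_i)^\circ$$
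be the action on $Y_i$.

The invariant form $\omega|_Y$ is a sum of invariant forms on the factors. There are no cross terms, because the isotropy group of a factor fixes no nonzero tangent vector of that factor. Let $I$ be the set of indices with nonzero summand. By Schur's lemma, each $Y_i$ with $i\in I$ is Hermitian. For a suitable choice of its complex structure, the summand is $c_i$ times its normalised Kähler form, with $c_i>0$. Put
$$R=\sum_{i\in I}c_i\operatorname{rank}Y_i .$$
Computing the Toledo invariant with an equivariant map into $Y$, and applying Lemma 3 to each $\rho_i$, we obtain
$$2\pi r|\chi'|=\sum_{i\in I}c_i\operatorname{Tol}(\rho_i)\le2\pi R|\chi'|.\tag{6.1}$$
In particular, $I$ is nonempty.

Map $\mathbb D$ diagonally into the product of the polydiscs of the $Y_i$ with $i\in I$, keeping the other coordinates constant. This map $\mathbb D\to Y$ is totally geodesic, and pulls $\omega$ back to $R$ times the hyperbolic area form. It is equivariant under the diagonal homomorphism $\mathfrak{su}(1,1)\to\bigoplus_{i\in I}\mathfrak l_i$. Since $G$ is linear, this homomorphism integrates to $\sigma:\mathrm{SU}(1,1)\to L^\circ$.

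Large triangles in this disc have $\omega$-area tending to $\pi R$. So $R\le r$ by Lemma 1, and (6.1) gives $R=r$. This has three consequences.

- *The inclusion $Y\subset T$ is tight.* The supremum of the areas of triangles is $\pi r$ in both $Y$ and $X$, and hence also in $T$.
- *Every index lies in $I$.* The restriction of $\sigma$ to a torsion-free cocompact lattice is a maximal representation into $G$. It centralises the noncompact ideals $\mathfrak l_i$ with $i\notin I$. By Proposition 5, there are no such ideals.
- *Every $Y_i$ is of tube type.* Equality in (6.1) makes each $\rho_i$ maximal. By Proposition 6, $\rho_i(\Gamma')$ fixes a conjugate of the element $N$ associated to $Y_i$. By Zariski density, this conjugate is central in $\mathfrak l_i$, and hence zero. Now apply (F4).

This proves (3).

**(4) and (5)** Consider the closure of $\rho_1(\Gamma')$ in the Lie group $H_1$. By Zariski density, its Lie algebra is an ideal of $\mathfrak l_1$. So $\rho_1(\Gamma')$ is discrete or dense.

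The rotation by $\pi$ about a point of $Y_1$ belongs to $H_1$, and has derivative $-\mathrm{Id}$ at that point. By the implicit function theorem, every nearby element of $H_1$ has a fixed point in $Y_1$. By Proposition 4 for $\rho_1$, the group $\rho_1(\Gamma')$ therefore misses a nonempty open set. So it is discrete. The same proposition shows that $\rho_1$ is injective.

Thus $\Gamma'$ acts properly discontinuously on $Y_1$, and hence on $Y$. As $\Gamma'$ has finite index, the orbit map $\gamma\mapsto\rho(\gamma)0$ is proper on $\Gamma$. So $\Gamma$ acts properly discontinuously on all of $X$. The action is free by Proposition 4. Restricting it to $Y$ gives (4), and restricting it to $T$ gives (5). ∎
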